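# A short proof that the Laver table function outgrows Peano arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F(n)$ count the critical points below $\kappa_n$ in the algebra generated by a rank-into-rank embedding. Qi proved that $F$ eventually dominates every provably total computable function of Peano arithmetic. We prove this by three short inductions on Cantor normal form. The method also gives $F(24n+1)>f_{\varepsilon_0+1}(n)$, where $(f_\alpha)$ is the fast-growing hierarchy.

## 1. Introduction

Let $j\colon V_\lambda\to V_\lambda$ be a nontrivial elementary embedding, with $\lambda$ a limit ordinal. Put $\kappa_0=\operatorname{crit}j$ and $\kappa_{n+1}=j(\kappa_n)$. Let $E$ be the closure of $\{j\}$ under composition and under application,
$$e\cdot k=\bigcup_{\theta<\lambda}e(k\cap V_\theta).$$
By the Laver–Steel theorem [6], the critical points of members of $E$ form a sequence $\gamma_0<\gamma_1<\cdots$ of order type $\omega$. Define $F$ by $\gamma_{F(n)}=\kappa_n$. This function can be computed from the finite Laver tables.

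Dougherty [3] proved that $F$ grows faster than the Ackermann function. Dougherty and Jech [4] deduced that primitive recursive arithmetic does not prove its totality. The strongest domination result previously known is the following (see also the recent account in [1, §5]).

**Theorem 1** (Qi [7]). *$F$ eventually dominates every computable function whose totality is provable in Peano arithmetic (PA).*

To our knowledge, the proof in [7] is the only one so far. We give a much shorter proof, which goes through a direct estimate.

**Theorem 2.** *For every $\alpha<\varepsilon_0$ there is an integer $C_\alpha$ such that $F(C_\alpha n+1)>f_\alpha(n)$ for all $n\ge1$.*

Both theorems are proved in Section 3. Section 4, which is not needed for them, improves the explicit bound. The estimate in [7] is $F(n+3)>H_{\varepsilon_0}(2^n-1)$, where $H$ is the Hardy hierarchy. We reach the next level of the fast-growing hierarchy.

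**Theorem 3.** *$F(24n+1)>f_{\varepsilon_0+1}(n)$ for all $n\ge 1$.*

### What is new, and what is borrowed

Qi's proof has four stages:

1. It develops a calculus of "basic Laver patterns", with operations of copying, completion, modification and expansion.
2. It proves a counting theorem for patterns, by induction on a well-founded order obtained from Steel's theorem.
3. It produces suitable patterns by transforming one that comes from Dougherty's computations with the eleventh left power of $j$.
4. It codes ordinals as integer sequences and then as patterns, and compares an auxiliary hierarchy with the Hardy hierarchy.

We need none of these stages, because of three changes.

- Our basic configuration, the *block*, contains an image of the whole interval from $\kappa_1$ to its own left endpoint. It therefore carries its own counter, and no global pattern has to be maintained when it is copied.
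- The configuration for $\alpha$ is defined by recursion on the Cantor normal form of $\alpha$. It then obeys exactly the recursion that defines $f_\alpha$.
- The number of points $\kappa_i$ used is allowed to depend on $\alpha$, which is harmless for domination. The starting configurations then come from powers of $j$ and $j\cdot j$.

Our *links* are the configurations in Dougherty's Lemmas 2 and 3 in [3], and our counter $L$ is a variant of Qi's "$m$-lined" relation. The idea of transporting a chain of links and using it to imitate a fundamental sequence is Qi's. The underlying picture is the hydra of Kirby and Paris [5]. No lemma of [3] or [7] is assumed. Qi's calculus also gives lower bounds for the single value $F(4)$, which we do not consider.

## 2. Standard background

**Embeddings.** By elementarity, for all $e,k\in E$,
$$(e\cdot k)(e(x))=e(k(x)),\qquad \operatorname{crit}(e\cdot k)=e(\operatorname{crit}k).\tag{1}$$
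In particular, members of $E$ map critical points to critical points. **From now on we identify $\gamma_m$ with the integer $m$.** Then
$$\kappa_n=F(n),$$
and each $e\in E$ acts as a strictly increasing map $\mathbb N\to\mathbb N$ whose least moved point is $\operatorname{crit}e$. No further set theory is used. Powers of a function denote iterated composition.

**The fast-growing hierarchy.** For $0<\alpha<\varepsilon_0$, the notation $\alpha=\beta+\omega^\gamma$ always means that $\omega^\gamma$ is the last term of the Cantor normal form of $\alpha$, and that $\beta$ is the sum, possibly $0$, of the other terms. Thus $\beta,\gamma<\alpha$. For limit $\alpha$ put
$$\alpha[n]=\begin{cases}\beta+\omega^\delta(n+1)&\text{if }\gamma=\delta+1,\\ \beta+\omega^{\gamma[n]}&\text{if $\gamma$ is a limit.}\end{cases}$$
Define
$$f_0(n)=n+1,\qquad f_{\beta+1}(n)=f_\beta^{\,n+1}(n),\qquad f_\alpha(n)=f_{\alpha[n]}(n)\quad(\alpha\text{ a limit}).$$

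Like [7], we use the classical description of the provably total functions of PA.

**Fact** (Kreisel, Schwichtenberg, Wainer; see [2]). *Every provably total computable function of PA is eventually dominated by $f_\alpha$ for some $\alpha<\varepsilon_0$.*

## 3. Proof of Theorems 1 and 2

All intervals $[a,b]$ are intervals of integers. A list of intervals is *successive* if each one ends at or before the start of the next.

### Links, blocks and trees

An interval $[a,b]$ is a **$p$-link** if some $k\in E$, called a witness, satisfies
$$\operatorname{crit}k=p,\qquad k(p)=a,\qquad k(a)=b.$$
Then $p<a<b$, and $k$ maps $[p,a]$ into $[a,b]$ while fixing everything below $p$. By (1), with witness $e\cdot k$:

> **(A)** If $[a,b]$ is a $p$-link and $e\in E$, then $[e(a),e(b)]$ is an $e(p)$-link.

For $x\ge\kappa_1$, let **$L(x)$** be the largest number of successive $\kappa_0$-links contained in $[\kappa_1,x]$. Clearly $L$ is nondecreasing and $L(x)<x$.

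An interval $[a,b]$ with $a>\kappa_1$ is a **$p$-block** if some $k\in E$ satisfies
$$k(\kappa_0)=p,\qquad k(\kappa_1)=a,\qquad k(a)=b.$$
Again $p<a<b$. Since $k$ maps $[\kappa_1,a]$ into $[a,b]$, (A) gives:

> **(B)** A $p$-block $[a,b]$ contains $L(a)$ successive $p$-links.

For $\alpha<\varepsilon_0$, we define by recursion when an interval is an **$\alpha$-tree over $p$**.

- A $0$-tree over $p$ is a $p$-block.
- For $\alpha=\beta+\omega^\gamma$, the interval $[a,d]$ is an $\alpha$-tree over $p$ if there are $b\le c$ such that $[a,b]$ is a $\beta$-tree over $p$ and $[c,d]$ is a $\gamma$-tree over $a$. We say that $[c,d]$ is *appended* to $[a,b]$.

In other words, the nodes of the finite rooted tree representing $\alpha$ are laid out from left to right as blocks, each child lying over the left endpoint of its parent.

Every tree $[a,d]$ over $p$ begins with a $p$-block, so $\kappa_0,\kappa_1,p<a<d$. Moreover:

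> **(C)** If $[a,d]$ is an $\alpha$-tree over $p$, and $e\in E$ fixes $\kappa_0$ and $\kappa_1$, then $[e(a),e(d)]$ is an $\alpha$-tree over $e(p)$.

Indeed, if $k$ witnesses that $[a,d]$ is a $p$-block, then by (1) the embedding $e\cdot k$ sends $\kappa_0,\kappa_1,e(a)$ to $e(p),e(a),e(d)$ respectively. This is the case $\alpha=0$. The general case follows by induction, because $e$ preserves order.

### Three lemmas

**Lemma 1 (trees unfold).** *Let $[a,d]$ be an $\alpha$-tree over $p$, and let $n\le L(a)$.*

*(i) If $\alpha=\beta+1$, then $[a,d]$ contains $n+1$ successive $\beta$-trees over $p$.*

*(ii) If $\alpha$ is a limit, then $[a,d']$ is an $\alpha[n]$-tree over $p$ for some $d'\le d$.*

*Proof.* Write $\alpha=\beta+\omega^\gamma$. Take $b\le c$ such that $[a,b]$ is a $\beta$-tree over $p$ and $[c,d]$ is a $\gamma$-tree over $a$. Note that $n\le L(c)$.

(i) Here $\gamma=0$, so by (B) the block $[c,d]$ contains $n$ successive $a$-links. Let $[u,v]$ be one of them, with witness $e$. Since $\operatorname{crit}e=a$, the map $e$ fixes $\kappa_0$, $\kappa_1$ and $p$. It sends $[a,b]\subseteq[a,u]$ into $[u,v]$. So by (C), each of the $n$ links contains a $\beta$-tree over $p$. Together with $[a,b]$, this makes $n+1$.

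(ii) Use induction on $\alpha$. If $\gamma=\delta+1$, then by (i) the interval $[c,d]$ contains $n+1$ successive $\delta$-trees over $a$. Appending them to $[a,b]$ one at a time gives a $(\beta+\omega^\delta(n+1))$-tree over $p$.

If $\gamma$ is a limit, the induction hypothesis gives a $\gamma[n]$-tree $[c,d']$ over $a$ with $d'\le d$. Appending it to $[a,b]$ gives a $(\beta+\omega^{\gamma[n]})$-tree over $p$. ∎

**Lemma 2 (trees are long).** *If $[a,d]$ is an $\alpha$-tree over $\kappa_0$ and $1\le n\le L(a)$, then $L(d)\ge f_\alpha(n)$.*

*Proof.* Use induction on $\alpha$, for all $a,d,n$ at once.

If $\alpha=0$, then (B) gives $L(d)\ge2L(a)\ge n+1$.

If $\alpha=\beta+1$, then by Lemma 1(i) the interval $[a,d]$ contains $n+1$ successive $\beta$-trees over $\kappa_0$. Apply the induction hypothesis to them from left to right. Since $L$ is nondecreasing, its value at the right endpoint of the $i$-th tree is at least $f_\beta^{\,i}(n)$. Hence $L(d)\ge f_\beta^{\,n+1}(n)=f_\alpha(n)$.

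If $\alpha$ is a limit, take $d'$ as in Lemma 1(ii). Then $L(d)\ge L(d')\ge f_{\alpha[n]}(n)=f_\alpha(n)$. ∎

It remains to find some trees. Put $\sigma=j\cdot j$. By (1), $\sigma$ fixes $\kappa_0$ and sends $\kappa_i$ to $\kappa_{i+1}$ for $i\ge1$. The interval $[\kappa_1,\kappa_2]$ is a $\kappa_0$-link, witnessed by $j$. Applying $\sigma$ repeatedly and using (A), we see that every $[\kappa_i,\kappa_{i+1}]$ with $i\ge1$ is a $\kappa_0$-link. Hence
$$L(\kappa_{n+1})\ge n.\tag{2}$$

**Lemma 3 (trees exist).** *Define $C_0=2$ and $C_{\beta+\omega^\gamma}=C_\beta C_\gamma$. If $n\ge1$ and $0\le r\le n$, then $[\kappa_{n+1},\kappa_{C_\alpha n+1}]$ is an $\alpha$-tree over $\kappa_r$.*

*Proof.* Use induction on $\alpha$, for all $n,r$ at once. The embedding $j^r\circ\sigma^{n-r}$ sends $\kappa_0,\kappa_1,\kappa_{n+1}$ to $\kappa_r,\kappa_{n+1},\kappa_{2n+1}$ respectively. This is the case $\alpha=0$.

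For $\alpha=\beta+\omega^\gamma$, put $m=C_\beta n\ge n+1$. By the induction hypothesis, $[\kappa_{n+1},\kappa_{m+1}]$ is a $\beta$-tree over $\kappa_r$, and $[\kappa_{m+1},\kappa_{C_\gamma m+1}]$ is a $\gamma$-tree over $\kappa_{n+1}$. Append the second to the first. ∎

### Conclusion

*Proof of Theorem 2.* By Lemma 3 with $r=0$, inequality (2) and Lemma 2,
$$F(C_\alpha n+1)=\kappa_{C_\alpha n+1}>L(\kappa_{C_\alpha n+1})\ge f_\alpha(n).\qquad∎$$

*Proof of Theorem 1.* Let $g$ be provably total in PA. Then so is $g^*(n)=\max\{g(N):N\le n^2\}$. By the Fact, some $f_\alpha$ with $\alpha<\varepsilon_0$ eventually dominates $g^*$. Given $N$, put $n=\lceil\sqrt N\,\rceil$. For all large $N$ we have $C_\alpha n+1\le N\le n^2$, and since $F$ is increasing,
$$F(N)\ge F(C_\alpha n+1)>f_\alpha(n)\ge g^*(n)\ge g(N).\qquad∎$$

## 4. A supplement: beyond $\varepsilon_0$

Put $\tau_0=0$ and $\tau_{i+1}=\omega^{\tau_i}$. Extend the hierarchy by $f_{\varepsilon_0}(n)=f_{\tau_{n+1}}(n)$ and $f_{\varepsilon_0+1}(n)=f_{\varepsilon_0}^{\,n+1}(n)$. The next configuration is adapted from the pattern $p_{ep}$ of [7].

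Call $[p,d]$ a **tower** if there are $p<a<b<c<d$ such that:

- $[p,a]$ is a $\kappa_0$-block, $[a,b]$ is a $p$-block, and $[c,d]$ is a $b$-block;
- some $h\in E$ fixes $\kappa_0,\kappa_1$ and maps $p\mapsto a\mapsto b\mapsto c$.

By (1) and (C), an embedding that fixes $\kappa_0$ and $\kappa_1$ carries towers to towers.

**Lemma 4.** *If $[p,d]$ is a tower and $1\le n\le L(p)$, then $L(d)\ge f_{\varepsilon_0}(n)$.*

*Proof.* By (B), $[c,d]$ contains successive $b$-links $[u_1,v_1],\dots,[u_n,v_n]$, with witnesses $e_1,\dots,e_n$. Each $e_i$ fixes everything below $b$. So by (1), $h_i=e_i\cdot h$ fixes $\kappa_0,\kappa_1$ and maps
$$p\mapsto a\mapsto u_i\mapsto e_i(c),\qquad\text{where } e_i(c)\le e_i(u_i)=v_i .$$
Put $x_0=b$ and $x_i=h_i(x_{i-1})$. By induction, $x_{i-1}\le u_i$ and $x_i\le v_i$ for $1\le i\le n$.

We claim that $[a,x_i]$ is a $\tau_i$-tree over $p$. This holds for $i=0$. If it holds for $i-1$, then (C), applied to $h_i$, shows that $[u_i,x_i]$ is a $\tau_{i-1}$-tree over $a$. Appending this to the block $[a,b]$ proves the claim for $i$.

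Finally, append $[a,x_n]$ to the block $[p,a]$. This shows that $[p,x_n]$ is a $\tau_{n+1}$-tree over $\kappa_0$. Since $x_n\le d$, Lemma 2 finishes the proof. ∎

*Proof of Theorem 3.* The embedding $j^n\circ\sigma^n$ has critical point $\kappa_0$ and maps $\kappa_0\mapsto\kappa_n\mapsto\kappa_{3n}\mapsto\kappa_{5n}$. By (1), $h=j^{n+1}\cdot(j^n\circ\sigma^n)$ has critical point $\kappa_{n+1}>\kappa_1$ and maps
$$\kappa_{n+1}\mapsto\kappa_{2n+1}\mapsto\kappa_{4n+1}\mapsto\kappa_{6n+1}.$$
Call these four points $p,a,b,c$, and put $d=\kappa_{12n+1}$. By the case $\alpha=0$ of Lemma 3, $[p,d]$ is a tower and $[d,\kappa_{24n+1}]$ is a $p$-block.

By (2) and (B), this block contains $n$ successive $p$-links. As in Lemma 1(i), the witness of each link copies the tower into that link. So $[p,\kappa_{24n+1}]$ contains $n+1$ successive towers. Starting from $L(p)\ge n$ and applying Lemma 4 to each in turn, we get
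$$F(24n+1)>L(\kappa_{24n+1})\ge f_{\varepsilon_0}^{\,n+1}(n)=f_{\varepsilon_0+1}(n).\qquad∎$$
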